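\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bN}{\mathbf N}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\operatorname{trdeg}}

\begin{document}
\title{On the Diversity-Multiplexing Tradeoff of Multiple Flows in Relay Networks of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ source-destination pairs that share a quasi-static Rayleigh fading relay network. The relay graph is arbitrary, no source is heard directly by a destination, and the channel gains are known to all nodes. We propose a linear scheme, \textit{causal neutralization} (CN). If pair $k$ is joined by $\kappa_k$ vertex-disjoint paths, we prove that all pairs simultaneously achieve the diversity-multiplexing tradeoff (DMT) $d_k=(\kappa_k-c)^+(1-r_k)$. Here $c=6K(K-1)$ for full-duplex relays and $c=O(K^2\log^5(2K))$ for half-duplex relays, whatever the size and shape of the network. When $\kappa_k$ equals the degree of a terminal, this is within $c$ of the cut-set bound for pair $k$ alone. We also find the exact connectivity that guarantees full multiplexing gain with full-duplex relays. With $K(K-1)+1$ disjoint paths per pair, every pair obtains one degree of freedom in every network. With $K(K-1)$ paths, there is a network in which no scheme, linear or not, does so.
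\end{abstract}

\section{Introduction}
\subsection{Motivation}
A relay network can give a single flow both high rate and high reliability. Oveis Gharan, Bayesteh and Khandani \cite{obk} showed that amplify-and-forward relaying attains the min-cut diversity on any graph. They also showed that $\kappa\ge2$ half-duplex relays in a two-hop network attain the optimum DMT $\kappa(1-r)$, however the relays interfere with each other.

A network, however, normally carries several flows, each to its own destination. Time division among $K$ flows leaves each with a multiplexing gain of $1/K$. We ask whether, on an arbitrary graph, every flow can instead keep nearly the whole tradeoff that it would have alone. The answer is yes when each pair is well connected, and the required connectivity depends only on $K$.

\subsection{Related Works}
The DMT was introduced in \cite{zt}. For one flow, Sreeram \textit{et al.} \cite{sbk}, independently of \cite{obk}, obtained the optimum DMT for several families of graphs. Quantize-map-and-forward attains the cut-set DMT of full-duplex networks \cite{adt}. Half-duplex networks can require dynamic schedules \cite{kod}.

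For several flows, the results that meet the cut-set bound concern special topologies. The closest to ours is due to Rankov and Wittneben \cite{rw}: in a \emph{fully connected two-hop} network, $K(K-1)+1$ relays can neutralize all interference. Wagner \cite{wag} studied such zero-forcing, including its diversity, over several relay stages. Alignment gives $K$ degrees of freedom with only $K$ relays per layer when the hops are fully connected \cite{jcj,gjjc,sa}. Arbitrary connectivity has been treated for \emph{two} flows, completely for the sum degrees of freedom of layered networks \cite{sa2,wgj} and partially for non-layered ones \cite{gwj}. For general $K$, Kannan and Viswanath \cite{kv} approach the cut-set bound of reciprocal networks within logarithmic multiplicative factors. We know of no earlier connectivity condition that gives $K\ge3$ flows their full multiplexing gain on an arbitrary graph.

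There is a parallel in graph theory. In a sufficiently connected undirected graph, any $K$ pairs can be joined by disjoint paths \cite{bt}. This fails in directed graphs even for $K=2$ \cite{tho}. Our results give a wireless counterpart that holds in directed graphs too.

\subsection{Contributions}
\begin{enumerate}
\item Theorem \ref{t:dmt} gives every pair the DMT $(\kappa_k-c)^+(1-r_k)$ on every graph, with full-duplex or half-duplex relays. Cycles, unequal path lengths and any interference among relays are allowed.
\item Theorem \ref{t:dof} shows that the number $K(K-1)+1$ of \cite{rw} suffices on every graph, once it is read as a number of disjoint paths.
\item Theorem \ref{t:conv} shows that this number cannot be lowered by any coding scheme. Hence $c$ has the optimum order in $K$ for full-duplex relays, and the optimum order up to logarithmic factors for half-duplex relays.
\end{enumerate}
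Unlike \cite{obk}, we assume global channel knowledge, and we do not bound the delay.

Several tools come from elsewhere. Dimension counting for zero-forcing equations is used in \cite{bct}. Lemma \ref{l:box} is a form of the Weierstrass polydiscs of \cite{bn}. Lemma \ref{l:det} rests on a theorem of Demailly and Koll\'ar \cite{dk}. Lemma \ref{l:four} adapts the fact that lower-order terms do not increase the bias of a multilinear form \cite{lov}. The converse is in the spirit of the two-flow converses in \cite{sa2,wgj}.

Section II gives the model and Section III the scheme. Section IV proves the DMT result, Section V determines the threshold, and Section VI concludes.

\subsection{Notations}
Transpose and conjugate transpose are written $^T$ and $^H$, and $\|\cdot\|$ is the Euclidean or operator norm. The open unit disc is $\mathbb D$. We write $A\lesssim B$ if $A\le C(\log P)^CB$ for large $P$, where $C$ depends on neither $P$ nor the gains. A quantity is \emph{negligible} if it decays faster than every power of $P$.

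A set or map is \emph{tame} if it is semialgebraic, with the number and degrees of its defining polynomials bounded independently of $P$ and the gains. We use the following standard facts \cite{bcr,yc}. Tame sets have tame projections and tame selections. Tame maps are smooth almost everywhere. A tame function on a line has a bounded number of monotone pieces. A tame set of real dimension $\nu$ and diameter $R$ contains an $\eps$-net of $O((1+R/\eps)^\nu)$ points.

\section{System Model}
The network is a directed graph with sources $s_1,\dots,s_K$, destinations $t_1,\dots,t_K$ and $n$ relays, all with one antenna. Sources only transmit and destinations only receive. No link joins a source to a destination. A receiving node $v$ observes
\[
Y_v=\sum_{u\to v}h_{vu}X_u+Z_v,
\]
where $Z_v$ is unit-variance white Gaussian noise. The gains are independent $\mathcal{CN}(0,1)$ variables, except that two opposite links between relays may share one gain. Thus undirected reciprocal graphs are included. The gains stay fixed during a codeword and are known to all nodes. Each node has power $P$ for every realization of the gains.

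Relays are strictly causal. A half-duplex relay cannot transmit and receive in the same slot. Source $s_k$ has an independent message for $t_k$. We denote by $\kappa_k$ the maximum number of internally vertex-disjoint paths from $s_k$ to $t_k$. Paths of different pairs may overlap.

The tuple $(r_k,d_k)_{k\le K}$ is \emph{achievable} if, for every $\eta>0$ and all large $P$, some code of rates $r_k\log P$ gives each pair $k$ an average error probability of at most $P^{-d_k+\eta}$. The block length is unrestricted. The cuts around the two terminals give \cite{zt}
\begin{equation}\label{e:cut}
d_k\le\min\{\deg s_k,\deg t_k\}(1-r_k)^+.
\end{equation}

\section{Proposed Causal Neutralization (CN) Scheme}
Time is divided into frames of $T$ slots. Relay $v$ transmits in the slots $\cT_v$ and listens in the slots $\cL_v$. For full-duplex relays, $T=1$ and $\cT_v=\cL_v=\{1\}$. For half-duplex relays the two sets are complementary, and Lemma \ref{l:sch} chooses them.

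Let $\alpha=(\alpha_{v,\sigma,\tau})\in\C^N$, with $\sigma\in\cT_v$ and $\tau\in\cL_v$, collect the relay coefficients. Let $\bD=\bD(\alpha)$ be the $nT\times nT$ matrix with $\alpha_{v,\sigma,\tau}$ in row $(v,\sigma)$ and column $(v,\tau)$, and zeros elsewhere. Let $\bA$, $\mathbf H_j$ and $\mathbf G_i$ be the gain matrices between relays, out of $s_j$, and into $t_i$, each tensored with $\bI_T$. The transfer matrix from $s_j$ to $t_i$ is
\[
\bM_{ij}(\alpha)=\mathbf G_i(\bI-\bD\bA)^{-1}\bD\mathbf H_j ,
\]
and
\begin{equation}\label{e:der}
\frac{\partial(\by^T\bM_{ij}\bx)}{\partial\alpha_{v,\sigma,\tau}}
=\big[\by^T\mathbf G_i(\bI-\bD\bA)^{-1}\big]_{v,\sigma}\,\big[(\bI-\bA\bD)^{-1}\mathbf H_j\bx\big]_{v,\tau}.
\end{equation}
Let $F(\alpha)\in\C^m$, where $m=K(K-1)T^2$, list the entries of all $\bM_{ij}$ with $i\ne j$. Note that $F(0)=0$.

In the CN scheme the relays apply filters $\alpha(z)$, where $z$ is a delay of one frame. The map $\alpha(z)$ is holomorphic near $\overline{\mathbb D}$, and the condition $\alpha(0)=0$ makes it strictly causal. If it is small enough, in terms of a bound on the gains, then the network is stable, the relays meet their power constraints, and the noise spectrum at each destination is at most $2\bI$. Suppose also that $F(\alpha(z))=O(1/P)$ on the unit circle. With Gaussian codebooks and large $P$, pair $k$ then supports every rate below
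\begin{equation}\label{e:rate}
\frac1{2\pi T}\int_0^{2\pi}\log\det\Big(\bI+\frac P3\,\bM_{kk}\bM_{kk}^H\big(\alpha(e^{i\theta})\big)\Big)\,d\theta .
\end{equation}
We therefore need a holomorphic disc through the origin on which $F$ nearly vanishes and each $\bM_{kk}$ is well conditioned. The next two lemmas supply such discs.

A \emph{box} of dimension $\ell$ consists of a set $I$ of $\ell$ coordinates, a subspace $\mathcal N$ with $\C^N=\C^I\oplus\mathcal N$, and open balls $B\subset\C^I$ and $B'\subset\mathcal N$ centered at $0$. It \emph{fits} a set $Z$ if $Z\cap(\overline B+\partial B')=\emptyset$. We write $\pi$ for the projection onto $\C^I$ along $\mathcal N$.

\begin{lem}\label{l:box}
Given $N,\ell,\Delta$ and $\rho>0$, there is a finite list of boxes, each with $B+B'$ inside the ball of radius $\rho/2$, such that every algebraic set in $\C^N$ of pure dimension $\ell$ and degree at most $\Delta$ is fitted by one of them.
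\end{lem}
\begin{IEEEproof}
An algebraic set of dimension at most $\ell$ meets a generic subspace $\mathcal N$ of dimension $N-\ell$ in finitely many points. Choose a small $B'$ whose boundary avoids them, any complementary $I$, and then a small $B$. This box fits the set. The Chow variety of $\ell$-cycles of degree at most $\Delta$ in $\mathbb P^N$ is compact, and the cycles whose support misses a given compact set form an open subset. So finitely many boxes suffice.
\end{IEEEproof}

\begin{lem}\label{l:disc}
Let $Z\ni0$ be algebraic of pure dimension $\ell\ge1$, and take a box that fits it. For each $w\in B\setminus\{0\}$ there is a holomorphic $f:\mathbb D\to Z\cap(B+B')$ with $f(0)=0$ and the following property. For uniform $\theta$, the radial limit $f(e^{i\theta})$ lies in $Z\cap(B+B')$ almost surely, and $\pi f(e^{i\theta})$ is distributed as $e^{i\theta}w$.
\end{lem}
\begin{IEEEproof}
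Let $\Gamma=\{(t,b)\in\mathbb D\times B':tw+b\in Z\}$. It is cut from $Z$ by $\ell-1$ linear equations, so it has dimension at least one at the origin. Since the box fits, the map $t:\Gamma\to\mathbb D$ is proper, and hence has finite fibers. Normalize a component of $\Gamma$ through the origin. This gives a Riemann surface with a nonconstant bounded holomorphic function, so its universal cover is $\mathbb D$. Let $f$ be the covering map followed by $tw+b$, normalized so that $f(0)=0$.

Write $\pi f=\varphi w$. Suppose that $\varphi$ had a radial limit inside $\mathbb D$. By properness and finiteness of the fibers, the image of that radius would converge in the surface. Its lift would then converge inside $\mathbb D$, which is absurd. So $\varphi$ is an inner function with $\varphi(0)=0$, and such a function preserves Lebesgue measure on the circle (L\"owner's lemma). The limits of $f$ avoid $\overline B+\partial B'$ because the box fits.
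\end{IEEEproof}

For each pair, fix a family of $\kappa_k$ disjoint paths. For a path $p$, let $\cL^p$ be the listening set of its first relay and $\cT^p$ the transmitting set of its last relay. These may be the same relay. In the half-duplex case, let $T$ be the least even integer with $T\ge32$ and $\binom T{T/2}\ge2000K$. Then $T=O(\log(2K))$.

\begin{lem}\label{l:sch}
There are sets $\cT_v$ of size $T/2$ such that $\cT_u\cap\cL_v\neq\emptyset$ whenever relay $v$ follows relay $u$ on a chosen path. Moreover, for an absolute constant $C_0$, every pair with $\kappa_k\ge C_0T$ has the following properties.
\begin{enumerate}
\item[(a)] For $\sigma\ne\tau$, at least $\kappa_k/10$ of its paths have $\tau\in\cL^p$ and $\sigma\in\cT^p$.
\item[(b)] For $\tau'\neq\tau$, at least $\kappa_k/10$ have $\tau\notin\cL^p$, $\tau'\in\cL^p$ and $\tau\in\cT^p$.
\item[(c)] For any two sets of three slots, at least $2\kappa_k/3$ have $\cL^p$ meeting the first set and $\cT^p$ meeting the second.
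\end{enumerate}
\end{lem}
\begin{IEEEproof}
Draw the sets independently and uniformly, one relay at a time. A relay has at most $2K$ neighbors along the chosen paths. If its set equals that of an earlier neighbor, replace it by a set that differs from all of them. Distinct sets of equal size do not contain one another, which gives the first claim.

A replacement has conditional probability at most $1/1000$. So, except with probability $e^{-\Omega(\kappa_k)}$, at most $\kappa_k/100$ paths of pair $k$ have a replacement at an end relay. Before replacement, the events in (a), (b) and (c) are independent across paths, with probabilities at least $1/4$, $1/8$ and $3/4$. Apply Hoeffding's inequality with deviation $\kappa_k/100$, and a union bound over $O(KT^6)=e^{O(T)}$ events.
\end{IEEEproof}

\section{Diversity-Multiplexing Tradeoff}
\begin{thm}\label{t:dmt}
In every network and for all $r_1,\dots,r_K\in[0,1)$, the CN scheme simultaneously achieves
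\[
d_k=(\kappa_k-c)^+(1-r_k),\qquad k=1,\dots,K.
\]
Here $c=6K(K-1)$ for full-duplex relays, and $c=O(K^2\log^5(2K))$, with an absolute implied constant, for half-duplex relays.
\end{thm}

Subsection A shows that an outage forces $\bM_{kk}$ to be ill conditioned on a sizable part of a level set of $F$. Subsection B converts this into one nearly vanishing derivative per path. Subsections C and D bound the probability of that event. Only pairs with $\kappa_k>c$ need attention, and we assume that there is one.

\subsection{Reduction to Bad Relay Coefficients}
Fix $a\in(0,1)$ and $\delta_k\in(0,1-r_k)$. Choose $\gamma>0$ with $(1-K\gamma)(1-\delta_k)>r_k$ for all $k$. Let $\rho>0$ be small enough for Lemma \ref{l:det} below. We also require that gains and coefficients of modulus at most $\rho$ give $\|\bM_{ij}\|\le1$ and satisfy the smallness conditions of Section III.

Every receiver divides its signal by $(\log P)/\rho$ and adds noise to restore unit variance. The new gains all have modulus at most $\rho$, except with negligible probability. Their density is $\lesssim$ the standard Gaussian density. \emph{From now on we therefore treat the gains as standard Gaussian, and restrict all events to gains of modulus at most $\rho$.}

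Let $N-\ell\le m$ be the generic rank of the Jacobian of $F$ in $\alpha$. Then $\ell\ge1$, because $N>c\ge m$. Fix $\alpha^*$ with $\|\alpha^*\|\le1/P$, independent of the gains, at which this rank is attained for almost all gains. Near $\alpha^*$, the level set of $F$ is a manifold of dimension $\ell$. Let $\alpha^*+Z$ be its Zariski closure. It is irreducible and of bounded degree, and its tangent space is $\ker dF$ outside a proper subvariety. Choose a box from Lemma \ref{l:box} that fits $Z$.

At a point $\alpha\in\alpha^*+(Z\cap(B+B'))$, let $\lambda_1\le\dots\le\lambda_T$ be the singular values of $\bM_{kk}(\alpha)$, and put $\eps_i=\max\{\lambda_i,P^{-1/2}\}$. Call $\alpha$ \emph{bad} for pair $k$ if
\begin{equation}\label{e:bad}
\prod_{i=1}^T\eps_i^2\le P^{-T\delta_k}.
\end{equation}
At other points, $\log\det(\bI+P\bM_{kk}\bM_{kk}^H)\ge T(1-\delta_k)\log P$. Let $U_k\subset B$ be the set of all $\pi(\alpha-\alpha^*)$ with $\alpha$ bad. Let $\mathcal E_k$ be the event $\operatorname{vol}U_k>\gamma\operatorname{vol}B$.

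By averaging, some circle $\{e^{i\theta}w\}$ with $w\ne0$ spends at most a fraction $K\gamma$ of its length in the union of those $U_k$ for which $\mathcal E_k$ fails. Take the corresponding $f$ from Lemma \ref{l:disc}, and use the filter $\alpha(z)=f(tz)$ with $t<1$ close to $1$. The transfer matrices are Lipschitz, so replacing $\alpha^*+f$ by $f$ changes them by $O(1/P)$. In particular, $F(f)=F(\alpha^*)+O(1/P)=O(1/P)$. By \eqref{e:rate} and dominated convergence, every pair for which $\mathcal E_k$ fails supports the rate
\[
(1-K\gamma)(1-\delta_k)\log P-O(1)>r_k\log P .
\]
It remains to prove, whenever $a\kappa_k>c$, that
\begin{equation}\label{e:goal}
\mathbb P\{\mathcal E_k\}\lesssim P^{-\delta_k(a\kappa_k-c)}.
\end{equation}
The theorem then follows by letting $a\to1$ and $\delta_k\to1-r_k$. Fix $k$, and write $\bM=\bM_{kk}$, $\kappa=\kappa_k$ and $\kappa_0=\lfloor\kappa/T\rfloor$.

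\subsection{Small Derivatives at Bad Points}
Let $\bx_i,\by_i$ be orthonormal singular vectors, so that $\by_j^T\bM\bx_i$ is $\lambda_i$ for $i=j$ and zero otherwise. Call a pair of vectors $(\bx,\by)$ \emph{$e$-flat} at $\alpha$ if some $\boldsymbol\theta\in\C^m$ satisfies
\begin{equation}\label{e:flat}
\big\|\nabla_\alpha\big(\by^T\bM\bx+\boldsymbol\theta^TF\big)\big\|\lesssim e .
\end{equation}
Here $\bx,\by$ are held fixed in the differentiation, and no bound on $\boldsymbol\theta$ is required. By linear algebra, \eqref{e:flat} holds if the differential of $\by^T\bM\bx$ has norm $\lesssim e$ on $\ker dF$.

\begin{lem}\label{l:flat}
On $\mathcal E_k$, for all $w$ in a subset of $B$ of volume at least $\frac\gamma2\operatorname{vol}B$, there is a bad point $\alpha\in\alpha^*+w+B'$ at which
\begin{enumerate}
\item[(a)] $(\bx_i,\by_j)$ is $\eps_{\max(i,j)}$-flat for all $i,j$;
\item[(b)] each pair of coordinate vectors $(\mathbf e_\tau,\mathbf e_\sigma)$ is $(|M_{\sigma\tau}|+P^{-1/2})$-flat.
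\end{enumerate}
\end{lem}
\begin{IEEEproof}
Select a bad point $\alpha(w)$ tamely for $w\in U_k$. By Sard's theorem, near almost every $w$ this is a holomorphic parametrization of $\alpha^*+Z$, with tangent space $\ker dF$. For a minor $\mu$ of $\bM(\alpha(w))$, the function $\log(|\mu|+P^{-T})$ has a range of length $O(\log P)$. It has a bounded number of monotone pieces on each line. So its gradient has integral $O(\log P)$ over $U_k$. By Markov's inequality, outside a set of volume $\frac\gamma2\operatorname{vol}B$, all minors satisfy
\begin{equation}\label{e:minor}
|d\mu|\lesssim|\mu|+P^{-T}
\end{equation}
along unit vectors of $\ker dF$. Minors of order one give (b).

For (a), put $l=\max(i,j)$, and increase $l$ until $l=T$ or $\lambda_{l+1}\ge P^{-1/2}$. This does not change $\eps_l$. Let $\Pi=\lambda_{l+1}\cdots\lambda_T\ge P^{-T/2}$. By \eqref{e:minor}, in any orthonormal bases the derivative of a minor of order $T-l+1$ is $\lesssim\lambda_l\Pi+P^{-T}$. That of a minor of order $T-l$ is $\lesssim\Pi$.

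In the singular bases, take the minor with rows $j,l+1,\dots,T$ and columns $i,l+1,\dots,T$. Its derivative is $\Pi\,\by_j^T(d\bM)\bx_i$, plus, if $i=j$, $\lambda_i$ times the derivative of a minor of order $T-l$. Hence $|\by_j^T(d\bM)\bx_i|\lesssim\lambda_l+P^{-T}/\Pi\lesssim\eps_l$.
\end{IEEEproof}

We next assign a flat pair to each path, in slots that the path can use.

\begin{lem}\label{l:assign}
At each point given by Lemma \ref{l:flat}, one can select $T\kappa_0$ paths of pair $k$ and, for each selected path $p$, vectors $\bx^p,\by^p$, slots $\tau_p\in\cL^p$, $\sigma_p\in\cT^p$, and numbers $e_p\geq\eps_1$, $\omega_p>0$, such that
\begin{enumerate}
\item[(i)] $(\bx^p,\by^p)$ is $e_p$-flat, $\|\bx^p\|\le2e_p/\eps_1$, and $\prod_pe_p=(\prod_i\eps_i)^{\kappa_0}$;
\item[(ii)] $\|\by^p\|=1$, $|\bx^p(\tau_p)|\ge1/T$ and $|\by^p(\sigma_p)|\ge1/T$;
\item[(iii)] for all $p,q$, the restriction of $\bx^p$ to $\cL^q$ has norm at most $2T\omega_p/\omega_q$.
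\end{enumerate}
\end{lem}
\begin{IEEEproof}
For $T=1$, take all paths, with $\bx^p=\by^p=\omega_p=1$ and $e_p=\eps_1$. Now consider half-duplex relays.

We first select $2\kappa_0$ paths with $e_p=e:=\sqrt{\eps_1\eps_T}$. Let $\tau$ and $\sigma$ be the positions of the largest entries of $\bx_1$ and $\by_1$. Let $\tau'$ be the position of the second largest entry of $\bx_1$.

\textit{Case 1:} $\sigma\ne\tau$. Use $(\bx_1,\by_1)$ on paths from Lemma \ref{l:sch}(a).

\textit{Case 2:} $\sigma=\tau$ and $|\bx_1(\tau')|\le\sqrt{\eps_1/\eps_T}$. Then $\|\bM\mathbf e_\tau\|\lesssim\lambda_1+|\bx_1(\tau')|\lambda_T\lesssim e$. Use $(\mathbf e_\tau,\mathbf e_{\tau'})$, which is $e$-flat by Lemma \ref{l:flat}(b), on paths from Lemma \ref{l:sch}(a).

\textit{Case 3:} $\sigma=\tau$ and $|\bx_1(\tau')|>\sqrt{\eps_1/\eps_T}$. Let $\chi$ be $|\bx_1(\tau')|$ rounded down to a power of two. Use $(\bx_1/\chi,\by_1)$, which is $e$-flat, on paths from Lemma \ref{l:sch}(b), with $\tau_p=\tau'$ and $\sigma_p=\tau$.

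Next, for $i=2,\dots,T-1$ in turn, we select $\kappa_0$ new paths with $e_p=\eps_i$. The matrix $[\bx_1\cdots\bx_i]$ has rows of norm at most one, whose squared norms sum to $i$. So at least $i$ rows have squared norm at least $1/T$, and each of them has an entry of modulus at least $1/T$. The same holds for $[\by_1\cdots\by_i]$. Call a path eligible if $\cL^p$ meets the first set of rows and $\cT^p$ meets the second. An eligible path satisfies (i) and (ii) with some $(\bx_j,\by_{j'})$, where $j,j'\le i$. There are enough eligible paths:
\begin{itemize}
\item for $i=2$, at least $\kappa/10\ge3\kappa_0$, by Lemma \ref{l:sch}(a);
\item for $3\le i\le T/2$, at least $2\kappa/3\ge(i+1)\kappa_0$, by Lemma \ref{l:sch}(c);
\item for $i>T/2$, all $\kappa$ paths.
\end{itemize}

In Cases 1 and 2 all vectors have norm one, and we take $\omega_p=1$. In Case 3, for every selected path with $\tau\in\cL^p$, we reset $\bx^p=\bx_1$, $\tau_p=\tau$ and $\omega_p=\chi$. This preserves (i) and (ii). The other paths get $\omega_p=1$. Now (iii) holds because the entries of $\bx_1$ outside position $\tau$ have modulus at most $2\chi$.
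\end{IEEEproof}

\subsection{Two Probability Estimates}
Consider any subfamily of the selected paths. On a path $p$ with relays $u_1,\dots,u_L$, put $\tau(u_1)=\tau_p$ and $\sigma(u_L)=\sigma_p$. For $j<L$, choose $\sigma(u_j)=\tau(u_{j+1})\in\cT_{u_j}\cap\cL_{u_{j+1}}$. The \emph{path variables} are the relay-to-relay gains along the paths, together with the coefficients $\alpha_{u_j,\sigma(u_j),\tau(u_j)}$ for $j<L$. Let $\partial_p$ denote differentiation in the coefficient $\alpha_{u_L,\sigma(u_L),\tau(u_L)}$.

Let $\bh$ and $\bg$ be the vectors of gains on the first and last links of these paths, and let $\bz=(\bg,\bh)$. By \eqref{e:der},
\begin{equation}\label{e:bil}
\partial_p\big((\by^p)^T\bM\bx^p\big)=(\bY\bg)_p(\bX\bh)_p+\text{an affine function of }\bz ,
\end{equation}
where $\bX$ and $\bY$ are square matrices that do not depend on $\bz$. The entry $X_{pq}$ is the signal that the last relay of $p$ receives in its slot $\tau(u_L)$ when $\bx^p$ is injected at the first relay of $q$. It depends on $\bx^p$ only through the restriction to $\cL^q$.

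\begin{lem}\label{l:det}
There are $\rho>0$ and $C$, depending only on $a$, the graph and the schedule, with the following property. If (ii) and (iii) hold, and all gains and coefficients have modulus at most $\rho$, then $|\det\bY|\ge1/C$ and
\[
\int|\det\bX|^{-2a}\le C .
\]
The integral is over the path variables in the polydisc of radius $\rho$, with all other quantities fixed.
\end{lem}
\begin{IEEEproof}
At $\alpha=0$, the matrix $\bY$ is diagonal with entries $\by^p(\sigma_p)$. This gives the first claim for small $\rho$.

For the second, we use \cite[Main Theorem 0.2(3)]{dk}: if $\phi$ is holomorphic near $0$ and $|\phi|^{-2a'}$ is integrable there for some $a'>a$, then $|\psi|^{-2a}\to|\phi|^{-2a}$ in $L^1$ on a neighborhood of $0$ whenever holomorphic functions $\psi$ converge uniformly to $\phi$ near $0$. In particular, $\int|\psi|^{-2a}$ is bounded, on one fixed neighborhood, for all $\psi$ close to $\phi$.

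Multiplying $X_{pq}$ by $\omega_q/\omega_p$ leaves the determinant unchanged. It replaces $\bx^p$ in that entry by the vector $(\omega_q/\omega_p)\bx^p|_{\cL^q}$. By (ii) and (iii), these vectors range over a fixed compact set. Fix a point of this set, and set to zero all gains and coefficients other than the path variables. Then $\bX$ is diagonal. Every walk from the first to the last relay of $p$ uses each path variable of $p$, and the shortest walk uses each exactly once. Hence $\det\bX$ is the product of all path variables times a function that is nonzero at the origin. Its modulus raised to $-2a'$ is integrable for every $a'<1$.

The quoted theorem extends the bound to nearby vectors and to small values of the other gains and coefficients. Compactness, and the finite number of choices of paths and slots, give a single $\rho$ and $C$.
\end{IEEEproof}

The next lemma handles the multipliers $\boldsymbol\theta$, which are unbounded and depend on the gains.

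\begin{lem}\label{l:four}
Let $\bg,\bh,\zeta$ be independent standard Gaussian vectors in $\C^q$, let $\bz=(\bg,\bh)$, and let $1\le\Lambda\le P$. Let $\beta$ be a bilinear map into $\C^q$ of norm $\lesssim\Lambda$, and write $\zeta^H\beta(\bz)=\bg^T\bB_\zeta\bh$. Let $\mathcal F$ be a tame family of affine maps $\C^{2q}\to\C^q$, of real dimension at most $\nu$. Then, up to a negligible term,
\[
\mathbb P\big\{\|\bz\|\lesssim1,\ \exists\Phi\in\mathcal F:\|\beta(\bz)+\Phi(\bz)\|\lesssim1\big\}
\lesssim\Lambda^{2\nu}\,\mathbb E_\zeta\det(\bI+\bB_\zeta\bB_\zeta^H)^{-1}.
\]
\end{lem}
\begin{IEEEproof}
For $\Phi(\bz)=\bN\bz+\mathbf u$, put $\bW=(\bI+\Lambda^{-4}\bN\bN^H)^{-1/2}$. Then $\|\bW\|\le1$ and $\|\bW\bN\|\le\Lambda^2$. Only maps with $\|\bW\mathbf u\|\lesssim\Lambda^2$ can cause the event. Their triples $(\bW,\Lambda^{-2}\bW\bN,\Lambda^{-2}\bW\mathbf u)$ contain a $\Lambda^{-2}$-net of $\lesssim\Lambda^{2\nu}$ points. On the event, some net point gives $Q=\bW(\beta+\Phi)$ with $\|Q(\bz)\|\le t$, for a fixed $t$ with $1\le t\lesssim1$. For each net point,
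\[
\mathbb P\{\|Q\|\le t\}\le 3\,\mathbb E\exp(-\|Q\|^2/t^2)=3\,\mathbb E_\zeta\mathbb E_{\bz}\exp\big(2i\operatorname{Re}\zeta^HQ/t\big).
\]
Put $\bB=\bB_{\bW\zeta}/t$. Integrating first over $\bg$ and then over $\bh$ shows that the inner expectation has modulus at most
\begin{equation}\label{e:gauss}
\det(\bI+\bB\bB^H)^{-1}\exp\Big(-\frac{\|\bN^H\bW\zeta\|^2}{t^2(1+\|\bB\|^2)}\Big).
\end{equation}
We may assume $\|\zeta\|\le\log P$, so that $\|\bB\|\lesssim\Lambda$. Then \eqref{e:gauss} is negligible unless $\|\bN^H\bW\zeta\|\lesssim\Lambda$. In that case the inequality
\[
(\bI-\bW)^2\preccurlyeq\bI-\bW^2=\Lambda^{-4}\bW\bN\bN^H\bW
\]
gives $\|\zeta-\bW\zeta\|\lesssim1/\Lambda$, and so $\|\bB_\zeta-\bB_{\bW\zeta}\|\lesssim1$. By Weyl's inequality for singular values, $\det(\bI+\bB_\zeta\bB_\zeta^H)\lesssim\det(\bI+\bB\bB^H)$. Sum over the net.
\end{IEEEproof}

\subsection{Proof of Theorem 1}
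The \emph{type} of an assignment in Lemma \ref{l:assign} records the box, the case, the paths and slots, the indices of the vectors used, the value of $\chi$, and each $\eps_i$ rounded to a power of two. There are $\lesssim1$ types. Fix one, and use the rounded values from now on. This affects only constants.

Let $w$ be uniform on $B$ and independent of the gains. By Lemma \ref{l:flat} and Fubini's theorem, it suffices to bound the probability that an assignment of this type exists at some $\alpha=\alpha^*+w+b$ with $b\in B'$.

Discard the paths that contain a relay with a coefficient outside $I$. At most $m$ paths are lost, so the remaining ones satisfy
\begin{equation}\label{e:prod}
\prod_pe_p\lesssim\eps_1^{-m}\Big(\prod_i\eps_i\Big)^{\kappa_0}.
\end{equation}
Let $\Theta$ be the set of all choices of $b\in B'$ and of the two orthonormal bases $(\bx_i)$, $(\by_i)$ for which (ii) and (iii) hold. It is bounded and tame, and it does not depend on the gains or on $w$. Let $\nu_1$ bound its real dimension. Let $\nu_2$ bound the dimension after adding one multiplier $\boldsymbol\theta$ for each distinct pair $(\bx^p,\by^p)$. For full-duplex relays only $b$ and one multiplier are needed, so $\nu_1=2m$ and $\nu_2=4m$. For half-duplex relays there are at most $T^2+1$ distinct pairs, so $\nu_1,\nu_2=O(K^2T^4)$.

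Each entry of $F$ is affine in $\bz$, because no $\bM_{ij}$ with $i\ne j$ involves both $s_k$ and $t_k$. Take the $\partial_p$ component of \eqref{e:flat} and divide by $e_p$. By \eqref{e:bil}, we obtain
\begin{equation}\label{e:event}
\|\beta(\bz)+\Phi(\bz)\|\lesssim1,\qquad\beta_p(\bz)=(\bY\bg)_p(\bX\bh)_p/e_p .
\end{equation}
Given $w$ and the gains other than $\bz$, the affine map $\Phi$ lies in a tame family of dimension at most $\nu_2$.

By (i), both the norm of $\beta$ and its Lipschitz constant on $\Theta$ are $O(1/\eps_1)$. We may therefore evaluate $\beta$ in \eqref{e:event} at a point of a fixed $\eps_1$-net of $\Theta$, which has $O(\eps_1^{-\nu_1})$ points. Fix such a point, and apply Lemma \ref{l:four} with $\Lambda=1/\eps_1$. Here $\bB_\zeta=\bY^T\operatorname{diag}(\bar\zeta_p/e_p)\bX$, so
\[
\det(\bI+\bB_\zeta\bB_\zeta^H)^{-1}\le|\det\bB_\zeta|^{-2a}=|\det\bY\det\bX|^{-2a}\prod_p|e_p/\zeta_p|^{2a}.
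\]
We have $\mathbb E|\zeta_p|^{-2a}<\infty$. The net point is fixed and the remaining paths use only coordinates in $I$. So the path variables are independent gains and shifted coordinates of $w$, and Lemma \ref{l:det} bounds the expectation of $|\det\bY\det\bX|^{-2a}$ by a constant. Summing over the net and using \eqref{e:prod}, the probability for this type is
\[
\lesssim\eps_1^{-\nu_1-2\nu_2-2m}\Big(\prod_i\eps_i^2\Big)^{a\kappa_0}
\le\Big(\prod_i\eps_i^2\Big)^{a\kappa_0-m-\nu_2-\nu_1/2},
\]
since $\prod_i\eps_i\le\eps_1$. For full-duplex relays the last exponent is $a\kappa-6m$. For half-duplex relays it is at least $(a\kappa-c)/T$ with $c=O(K^2T^5)$, and we take $c\ge\max\{m,C_0T\}$. Now \eqref{e:bad} gives \eqref{e:goal}. This proves Theorem \ref{t:dmt}. \hfill$\blacksquare$

\textit{Remark 1-} Suppose that the relay graph is strongly $\kappa$-connected and each terminal has $\kappa$ relay neighbors, placed arbitrarily. By Menger's theorem, $\kappa_k=\kappa$. Together with \eqref{e:cut}, Theorem \ref{t:dmt} gives
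\[
(\kappa-c)^+(1-r_k)\le d_k^{\rm opt}\le\kappa(1-r_k).
\]
So the other $K-1$ flows and the half-duplex constraint together cost a pair no more than a fixed number of paths.

\section{Maximum Multiplexing Gain in General Multi-Hop Scenario}
In this section the relays are full-duplex, so $T=1$, $N=n$ and $m=K(K-1)$.

\begin{thm}\label{t:dof}
If $\kappa_k\ge K(K-1)+1$ for all $k$, then for almost all gains the CN scheme gives every pair the rate $\log P-O(1)$. The filters do not depend on $P$.
\end{thm}
\begin{IEEEproof}
Almost surely, the distinct gains are algebraically independent over $\mathbb Q$. Let $\mathbb F$ be the field that they generate. Let $Z$ be an irreducible component through $0$ of the set $\{F=0,\ \det(\bI-\bD\bA)\ne0\}$. Then $\dim Z\ge n-m$. Let $\alpha$ be a generic point of $Z$ over the algebraic closure of $\mathbb F$. We show that $M_{kk}(\alpha)\ne0$ for each $k$.

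Let $\bg$ and $\bh$ now list all gains into $t_k$ and out of $s_k$, with lengths $b$ and $b'$. Let $\mathbb F_1$ be generated by the other gains, and put $\mathbb F_0=\mathbb F_1(\bh)$. Write $M_{kj}=\bg^T\mathbf a_j$, where $\mathbf a_j$ lists the outputs of the neighbors of $t_k$ due to $s_j$. Let $V$ be the span of the $\mathbf a_j$ with $j\ne k$, and let $v=\dim V$. The space $V$ is defined over $\mathbb F_1(\alpha)$. Also $\mathbf a_k=\mathbf R\bh$, where $\mathbf R$ is a submatrix of $(\bI-\bD\bA)^{-1}\bD$.

\textit{Step 1.} The pair $(\bg,\alpha)$ has transcendence degree at least $b+n-m$ over $\mathbb F_0$. The vector $\bg$ lies in the annihilator $V^\perp$, which has dimension $b-v$. Hence
\begin{equation}\label{e:td}
\td\big(\mathbb F_0(\alpha)/\mathbb F_0\big)\ge n-m+v .
\end{equation}

\textit{Step 2.} We claim that $\mathbf a_k\notin V$. Let $\td(\mathbb F_1(\alpha)/\mathbb F_1)=n-u$. Changing $u$ coordinates of $\alpha$ gives a point $\alpha'$ whose coordinates are algebraically independent over $\mathbb F_1$. There $\mathbf R$ has rank at least $\kappa_k$. Indeed, its minor on the last and first relays of the disjoint paths is a nonzero rational function, as one sees by setting the gains off those paths to zero. Writing $\bD'=\bD(\alpha')$, we have
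\[
(\bI-\bD'\bA)^{-1}\bD'-(\bI-\bD\bA)^{-1}\bD=(\bI-\bD'\bA)^{-1}(\bD'-\bD)(\bI-\bA\bD)^{-1}.
\]
So $\mathbf R$ has rank at least $\kappa_k-u$ at $\alpha$. If $\mathbf R\bh\in V$, then $\bh$ satisfies at least $\kappa_k-u-v$ independent linear equations over $\mathbb F_1(\alpha)$. Therefore
\[
b'+\td\big(\mathbb F_0(\alpha)/\mathbb F_0\big)\le(n-u)+b'-(\kappa_k-u-v).
\]
With \eqref{e:td}, this gives $\kappa_k\le m$, a contradiction.

\textit{Step 3.} Let $\bg'$ be a generic point of $V^\perp$ over $\mathbb F_0(\alpha)$. Let $\mathfrak p$ and $\mathfrak p'$ be the prime ideals of polynomials over $\mathbb F_0$ that vanish at $(\bg,\alpha)$ and at $(\bg',\alpha)$. Then $\mathfrak p'\subset\mathfrak p$. The ideal $\mathfrak p'$ contains the numerators of $F$, because the equations at $t_k$ hold by the choice of $\bg'$, and the others do not involve $\bg$. But $\mathfrak p$ is minimal over these numerators, since $\bg$ is algebraically independent over $\mathbb F_0$ and $Z$ is a component. Thus $\mathfrak p'=\mathfrak p$. By Step 2, $(\bg')^T\mathbf a_k\ne0$, and so $M_{kk}(\alpha)=\bg^T\mathbf a_k\neq0$.

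Finally, join $0$ to $\alpha$ by an irreducible curve in $Z$, and parametrize a branch at $0$ as $\alpha(z)$ with $\alpha(0)=0$. After rescaling $z$, this map is holomorphic near $\overline{\mathbb D}$ and as small as we wish. On it $F$ vanishes, and no $M_{kk}$ vanishes identically. Hence $\log|M_{kk}|$ is integrable on the unit circle, and \eqref{e:rate} is $\log P-O(1)$.
\end{IEEEproof}

\begin{thm}\label{t:conv}
For each $K\ge2$ there is a two-hop network with $\kappa_k=K(K-1)$ for all $k$, and a number $\delta_0>0$, with the following property. For any nonzero gains and all large $P$, no scheme gives every pair the rate $(1-\delta_0)\log P$.
\end{thm}
\begin{IEEEproof}
For each ordered pair $i\ne j$, take a relay $v_{ij}$ that hears only $s_1$ and $s_j$, and is heard only by $t_1$ and $t_i$. Give each pair $k\ge2$ its own $K(K-1)$ private relays. There are no other links.

Consider reliable codes of length $L\to\infty$ and rates $(1-\delta)\log P$, with messages $W_k$. We may take them to be deterministic, since fixing their randomness costs only a constant factor in power. Signals now denote sequences of length $L$, and $[\cdot]$ denotes rounding to Gaussian integers. Call a quantity \emph{small} if it is at most $C_K\delta L\log P+O(L)$, where $C_K$ depends only on $K$. Call a relay $v$ \emph{silent} if $H([X_v])$ is small. We use two elementary facts.
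\begin{itemize}
\item If $U$ is a fixed linear combination of $U_1,\dots,U_l$ plus unit-order noise, then $H([U]\mid[U_1],\dots,[U_l])=O(L)$.
\item Rounding the output of a unit-noise Gaussian channel, or scaling its gain by a nonzero constant, changes the mutual information by $O(L)$.
\end{itemize}
By Fano's inequality and $H([Y_{t_i}])\le L\log P+O(L)$, the entropy $H([Y_{t_i}]\mid W_i)$ is small for every $i$.

We claim that $v=v_{ij}$ is silent if every other relay between $s_j$ and $t_i$ is silent. Let $\mathcal G$ consist of all messages except $W_j$ and the noises at all relays except $v$. Each relay heard by $t_i$, other than $v$, is either silent or determined by $\mathcal G$. Since $\mathcal G$ includes $W_i$, solving the channel equation at $t_i$ for $X_v$ shows that $H([X_v]\mid\mathcal G)$ is small.

Given the other messages, $W_j$ is decodable from the observations of the neighbors of $s_j$. Their sufficient statistic is a fixed multiple of $X_{s_j}$ plus unit noise. So $L\log P-h(Y_v\mid\mathcal G)$ is small. As $X_v$ is a function of $Y_v$,
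\[
H([X_v])=h(Y_v)-h(Y_v\mid[X_v])\le L\log P+O(L)-h(Y_v\mid\mathcal G)+H([X_v]\mid\mathcal G),
\]
which is small. This proves the claim.

For $i,j\ne1$, the relay $v_{ij}$ is the only one between $s_j$ and $t_i$, so it is silent. The claim then applies to every $v_{1j}$ and every $v_{i1}$. Thus all relays heard by $t_1$ are silent, and $H([Y_{t_1}])$ is small. Fano's inequality gives $(1-\delta)\log P\le C_K\delta\log P+O(1)$. This is false for $\delta=1/(C_K+2)$ and large $P$.
\end{IEEEproof}

\textit{Remark 2-} The constants in this converse are uniform over compact sets of nonzero gains. In this network, therefore, some pair has zero diversity when all $r_k$ are close to one. So Theorem \ref{t:dmt} is false for every $c<K(K-1)$, in either duplex mode and for any scheme.

\textit{Remark 3-} Theorem \ref{t:dof} and the full-duplex part of Theorem \ref{t:dmt} also cover relays with several antennas. One regards each antenna as a relay when counting disjoint paths.

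\section{Conclusion}
We studied $K$ flows in a relay network of arbitrary topology. With strictly causal linear relays, full-duplex or half-duplex, each pair achieves the tradeoff $(\kappa_k-c)^+(1-r_k)$, where $c$ depends only on $K$. For full-duplex relays, $K^2-K+1$ is the exact number of disjoint paths per pair that guarantees one degree of freedom to every pair.

Three questions remain open. The first is whether the constant $c$ can be removed, by nonlinear relaying, when every $\kappa_k$ is large. The second is whether vertex connectivity can be replaced by the min-cut weight of \cite{obk}. Our bound is within a constant of \eqref{e:cut} only when $\kappa_k$ is within a constant of a terminal degree. The third is the exact threshold for half-duplex relays.

\end{document}
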